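# Qubit Loss Correction at the Erasure Distance without Leakage Detection Units

Claude

*Autonomous unpublished manuscript*

**Abstract.** A code of distance $d$ corrects $d-1$ qubit losses once their positions are known. Existing protocols that provably reach this limit either check the data qubits with dedicated hardware or measure and replace every qubit on a fixed schedule. Nishio et al. recently gave a sufficient condition for loss to be visible in syndrome statistics alone, together with heuristics that locate it from many repeated runs.

We show that the binary syndrome record of a single run is enough to reach the erasure limit. We reorder the stabilizer measurements and insert single-qubit Pauli pulses, adding no qubits, two-qubit gates or measurements. Every data-qubit loss pattern of every stabilizer code then has a deterministic signature. With a local reloading rule, any $\ell$ losses and $f$ Pauli faults are corrected whenever $\ell+2f$ is below the circuit distance. Losses may hit data or auxiliary qubits in the middle of a round, and a mistaken reload destroys the qubit it replaces. For rotated surface codes and hypergraph product codes the condition is $\ell+2f<d$, which is optimal. For low-density parity-check (LDPC) codes we prove a threshold with the same exponents. By contrast, syndrome-triggered reloading in the unmodified circuit cannot guarantee correction of $\lceil d/2\rceil$ losses in any fixed number of rounds.

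**Keywords:** Qubit Loss, Stabilizer Codes, Loss Inference, Erasure, Threshold Theorem

## I. Introduction

Qubit loss is a leading error in neutral-atom processors and also affects trapped ions. A lost qubit takes its state with it and disables every later gate at its site. A memory must therefore find and refill its vacancies. If it finds them reliably, losses become erasures, and a code corrects about twice as many erasures as unlocated errors [1].

The usual tool is a leakage detection unit (LDU), which costs additional gates and measurements. Nishio, Uno, Kobayashi, Satoh and Browne [2] asked whether the syndrome can replace it. They proved that a loss is detectable if it makes two checks anticommute, and they inferred its position from the resulting random outcomes. Their classifier averages over many runs, their inference is heuristic, and only data qubits are lost, between rounds. They leave single-run inference and auxiliary loss open.

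In this work we resolve both questions and prove that the resulting protocol corrects loss at the erasure distance. The results are as follows.

1. **Exact inference.** In a reordered circuit with Pauli pulses, the parity of two syndrome bits tells whether a given qubit is present, whichever other data qubits are missing (Theorem 1).
2. **Optimal distance.** Any $\ell$ losses and $f$ faults with $\ell+2f<d_c$ are corrected, where $d_c$ is a circuit distance (Theorem 2). It equals $d$ for rotated surface codes and hypergraph product codes.
3. **Threshold.** For LDPC codes the failure probability is at most the circuit volume times $C^{d_c}(p_{\rm loss}^{d_c}+p_{\rm Pauli}^{d_c/2})$, with $C$ a constant. The reloading rate is $O(p_{\rm loss}+p_{\rm Pauli})$ per qubit (Theorem 3).

Table I compares this with earlier protocols.

| Protocol | Loss information | Added to syndrome extraction | Replacement | Proved loss distance |
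|---|---|---|---|---|
| Teleportation units [3] | measured data qubits | qubits, gates, measurements | all qubits, scheduled | $\sim d$ |
| Mid-SWAP, moonwalking [3,4] | three-outcome readout | exchange of qubit roles | all qubits, scheduled | $\sim d$ |
| Syndrome inference [2,5] | binary syndrome | nothing | on demand | none |
| This work | binary syndrome | reordering, Pauli pulses | on demand | $d$ |

*Table I. Loss correction protocols for the rotated surface code.*

The paper is organized as follows. Sec. II reviews earlier approaches, and Sec. III states the model. Sec. IV gives conditions for detecting loss, first in the unmodified circuit and then in ours. Sec. V defines the reloading rule and the decoding problem. Sec. VI bounds the difference between two explanations of one record. Sec. VII derives the distance and threshold theorems and lists the costs. Sec. VIII concludes.

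## II. Preliminaries

### A. Loss, Erasure and Loss Distance

A *loss* removes a qubit without reporting it. An *erasure* is an error at a known position. A distance-$d$ code corrects $\ell$ erasures together with $f$ unlocated errors exactly when $\ell+2f<d$ [1,6], so no loss protocol can improve on this condition.

Following Liu et al. [3], a protocol has *loss distance* $d_{\rm loss}$ if its failure probability is $O\big(C^d(p_{\rm loss}^{d_{\rm loss}}+p_{\rm Pauli}^{d/2})\big)$ for a constant $C$. Treating loss as ordinary noise gives about $d/2$. The optimum is $d$.

### B. Hardware-based Approaches

An LDU couples a data qubit to an auxiliary qubit twice, with a flip in between [6]. Leakage reduction units instead replace qubits regularly and yield a threshold theorem [7]. Both have been developed for atom loss [8,9], and infrequent or imperfect erasure checks are studied in Refs. [10,11].

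The strongest guarantees at low overhead come from circuits in which data and auxiliary qubits exchange roles. The Mid-SWAP circuit [3] and the moonwalking surface code [4] attain loss distance about $d$, and Ref. [12] studies related foliated circuits. These protocols regularly measure every qubit with a readout that distinguishes $0$, $1$ and loss.

### C. Syndrome-based Approaches

Leakage can be estimated from the random outcomes of nearby checks [13]. Besides Ref. [2], neural decoders now do this within one run and trigger replacement [5,14]. Their performance is established numerically, and Ref. [14] also uses loss-resolving readout and Mid-SWAP.

The closest precursor of our signature is the experiment of Bultink et al. [15]. They observed that an echo pulse has no effect on a leaked qubit, so that a repeated $ZZ$ check signals an error in every round. When they alternated $ZZ$ with $XX$, the signal became random. We recover a deterministic signal by measuring each commuting group of checks twice in succession, a schedule known from gauge fixing [16]. Logically, the two measurements then do the work of the two couplings of an LDU, but both remain syndrome measurements used by the decoder.

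Our analysis uses the Pauli-envelope description of loss [3] and the cluster counting of Refs. [17,18]. The main new step is Lemma 4, which shows that wrong inferences need not cost any distance.

## III. Assumption of the System

Let $\mathscr S=\langle s_1,\dots,s_m\rangle$ be a stabilizer code of distance $d$ on $n$ data qubits. Write $s_i=\prod_{q\in Q_i}P_{iq}$, with all signs taken positive, and assume that every data qubit lies in some support $Q_i$.

Check $i$ has its own auxiliary qubit $\alpha_i$, which survives measurement and is reused. To measure $s_i$, we prepare $\alpha_i$ in $|+\rangle$, apply the controlled-$P_{iq}$ gates in a fixed order of $Q_i$, and measure $\alpha_i$ in the $X$ basis.

We partition the checks into *layers*, such that two checks of one layer apply the same Pauli to every qubit they share. A CSS code has an $X$ layer and a $Z$ layer. A *pass* measures all checks of one layer. Let $w=\max_i|Q_i|$, and let $\delta$ be the largest number of checks of one layer that contain a given qubit. For the surface code, $w=4$ and $\delta=2$.

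**Assumption 1 (Non-entangling loss).** *Any data or auxiliary qubit can be lost between any two operations. Its state is discarded, and it is* absent *until it is reloaded. Preparations and gates involving an absent qubit are skipped. Measuring an absent auxiliary qubit returns the ordinary outcome $0$. A reload discards whatever occupies the site, supplies $|0\rangle$, and returns no information.*

A *fault* is a flipped outcome or an arbitrary Pauli error on the qubits of one operation, including idles and reloads. An *event* is a loss or a fault. Ref. [2] allows a skipped gate to apply a Pauli channel to the surviving partner, and shows that this channel is trivial for an ideal Rydberg-blockade gate. We count each nontrivial Pauli of this kind as a fault.

Errors propagate simply in these circuits. A Pauli on a data qubit stays there and can only flip outcomes. A $Z$ on $\alpha_i$ flips its outcome. An $X$ on $\alpha_i$ after its gate with $q$ leaves the hook error

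$$\tau_{iq}=\prod_{q'\in Q_i\text{ after }q}P_{iq'} .$$

Throughout, Pauli operators are considered up to phase.

**Definition 1 (Circuit distance).** Let $\mathcal E_{iq}$ be the group generated by $\tau_{iq}$ and the Paulis on $q$. An *elementary error* is an element of some $\mathcal E_{iq}$, or a product $\tau_{iq}\tau_{iq'}$ of two hooks of one check. Let $\|E\|$ be the least number of elementary errors whose product equals $E$ modulo $\mathscr S$. The *circuit distance* $d_c$ is the minimum of $\|E\|$ over nontrivial logical operators.

One fault leaves at most one elementary error, and $d/w\le d_c\le d$. Appendix A proves that $d_c=d$ for rotated surface codes with the usual gate order and for hypergraph product codes with any order.

## IV. Conditions on Detectable Loss Errors

### A. Unmodified Syndrome Extraction

Suppose first that a set $L$ of data qubits is lost and that nothing else goes wrong. Each pass then measures the punctured checks $s_i'=\prod_{q\in Q_i\setminus L}P_{iq}$. As in Ref. [2], call $L$ *detectable* if it changes the distribution of outcomes for some code state.

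**Proposition 1 (Necessary and Sufficient Condition).** *When the layers are measured in turn, $L$ is detectable if and only if $s_i'\notin\mathscr S$ for some $i$.*

*Proof.* If every $s_i'$ lies in $\mathscr S$, all outcomes are $0$. Otherwise take the first layer containing some $s_i'\notin\mathscr S$. The earlier layers leave the code state unchanged. Some code state is not a $+1$ eigenstate of $s_i'$, and it gives outcome $1$ with positive probability. ∎

This contains the condition of Ref. [2], because two anticommuting operators cannot both lie in $\mathscr S$. It is strictly more general: losing two qubits of the $[\![4,2,2]\!]$ code leaves commuting checks $XX$ and $ZZ$, and is detectable.

A detectable loss can nevertheless remain silent throughout a particular run. This limits every inference algorithm for the unmodified circuit.

**Proposition 2 (Limit of Passive Inference).** *Run the standard CX extraction circuit of a CSS code with $d\ge2$ for a fixed number of rounds, with any controller that reloads nothing while all outcomes are $0$. At the end, fill each vacancy with a maximally mixed qubit, without reporting it, and measure the syndrome perfectly. For every recovery determined by the outcomes, some set of at most $\lceil d/2\rceil$ data losses causes failure with positive probability.*

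The proof is in Appendix B. For a fixed code and duration, independent losses therefore give a failure probability $\Omega(p_{\rm loss}^{\lceil d/2\rceil})$. We now change the circuit so that a loss cannot remain silent.

### B. Echoed Syndrome Extraction

Colour the data qubits with colours $1,\dots,\chi$ so that the qubits of each check have distinct colours. For LDPC codes, greedy colouring gives a constant $\chi$. For the rotated surface code, the parities of row and column give $\chi=4$. All auxiliary qubits receive colour $0$.

For a layer $G$ and a colour $k\in\{0,\dots,\chi\}$, the *block* $(G,k)$ consists of four steps.

1. Run a pass over $G$.
2. To each data qubit of colour $k$ in the support of $G$, apply a Pauli that anticommutes with the Pauli of $G$ on that qubit.
3. Run a second pass over $G$, with the auxiliary qubits prepared in $|-\rangle$.
4. Repeat the pulses of step 2.

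A *period* runs every block once, in a fixed order. It has exactly the two-qubit gates and measurements of $2(\chi+1)$ ordinary rounds. Steps 2 and 3 add known offsets to the second outcomes, and removing these offsets gives the usual syndrome bits. A *detector* is the sum of two successive syndrome bits of a check, with the first bit compared to $0$.

For each data qubit $q$, fix a check $\iota(q)$ containing it, and set $\iota(\alpha_i)=i$. The *probe* of a qubit $v$ is the pair of measurements of $\iota(v)$ in the block with the colour of $v$. Let $x$ be the sum modulo 2 of its two raw outcomes. The *flag* of $v$ is $x$ for a data qubit and $1+x$ for an auxiliary qubit. A flag equal to $1$ is *raised*.

Let

$$\mathcal N(v)=\{\alpha_{\iota(v)}\}\cup Q_{\iota(v)} .$$

An event *disturbs* the probe of $v$ if it occurs during that block and involves a qubit of $\mathcal N(v)$. Each check carries at most one probe per block, so **one event disturbs at most $\delta$ probes**.

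**Theorem 1 (Exact Loss Flags).** *Suppose the probe of $v$ is undisturbed. For every quantum state and every set of absent qubits, the following holds.*

- *If $v$ is an auxiliary qubit, its flag is raised if and only if $v$ is absent.*
- *If $v$ is a data qubit, its flag is raised if and only if $v$ is absent and $\alpha_{\iota(v)}$ is present.*

*Proof.* Put $i=\iota(v)$. If $\alpha_i$ is absent, both outcomes are $0$. Then $x=0$, which agrees with both claims.

Suppose $\alpha_i$ is present. The set of present qubits of $Q_i$ is constant during the block. Let $s_i'$ be the product of $P_{iq}$ over this set. The gates of the other checks in the layer commute with every $P_{iq}$, and no event in the block touches $\mathcal N(v)$. Hence each pass measures $s_i'$ projectively, and only step 2 can change its value between the passes.

Step 2 reverses this value exactly when $Q_i$ contains a present qubit of colour $k$. The preparation in $|-\rangle$ inverts the second outcome once more. For $k=0$ no data qubit is pulsed, so $x=1$. For a data qubit $v$, the only pulsed qubit in $Q_i$ is $v$. Thus $x=0$ if $v$ is present and $x=1$ if it is absent. ∎

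**Corollary 1.** *Suppose a set $L$ of data qubits is lost before a period and no other event occurs. Then the qubits flagged in that period are exactly those of $L$.*

In the setting of Ref. [2], inference thus takes one period of one run and $n$ bit additions. It needs no condition on $L$ and no set-cover relaxation.

## V. The Loss Correction Problem

Events can raise false flags and hide true ones. Acting on a false flag erases a good data qubit, so we wait for $K$ raised flags in a row.

> **Algorithm 1: Local reloading**
>
> Give every qubit a counter, initially $0$. At the end of each period, for each qubit $v$:
> 1. If the flag of $v$ is raised, increase its counter by one. Otherwise reset the counter to $0$.
> 2. If the counter equals $K$, reload $v$ and reset the counter to $0$.

A fault or loss just after a reload is counted in the next period.

We analyze a memory that starts in the code space with every qubit present. Events occur during $T$ periods, which are followed by $2K+1$ closing periods without events. These play the role of the perfect final round in the usual memory experiment. The *record* $y$ is the list of all outcomes. It determines the flags and the reloads.

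The decoder compares $y$ with Pauli errors in the *reference circuit*, which is the same circuit without losses or reloads.

**Definition 2 (Explanation).** An *explanation* $A$ of $y$ consists of a set of losses and a set of faults in the first $T$ periods, together with Pauli insertions and outcome flips in the reference circuit. In $A$, a qubit is absent from a loss until its next reload in $y$, and no qubit is lost while absent. We require three conditions.

1. Every probe not disturbed by an event of $A$ has the flag given by Theorem 1.
2. The insertions are of the following kinds only:
   - errors at the faults of $A$;
   - Paulis on a data qubit while it is absent or when it is reloaded;
   - an $X$ on an auxiliary qubit at the moment of its loss, and flips of its outcomes while it is absent.
3. With these insertions, the reference circuit produces $y$ from a code state.

The *weight* $|A|$ is the number of losses plus twice the number of faults. We write $E_A$ for the Pauli error that the insertions leave on the data qubits at the end.

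> **Problem 1 (Minimum-Weight Explanation).** Given $y$, find an explanation $B$ of minimum weight, and apply $E_B$ as the correction.

We first show that the effect of an event stays local. A *cell* $(v,t)$ is a qubit during one period. It is *active* in $A$ if, in period $t$, the qubit $v$ is involved in an event, is absent at some time, or is reloaded. An event is *near* $(v,t)$ if it involves a qubit of $\mathcal N(v)$ and lies in periods $t-2K,\dots,t$.

**Lemma 1 (Locality).** *If a set of events satisfies condition 1, then every active cell has an event near it.*

*Proof.* Suppose no event is near $(v,t)$, and let $\alpha=\alpha_{\iota(v)}$. In periods $t-2K,\dots,t$, neither $v$ nor $\alpha$ is newly lost, and their probes are undisturbed. If $t\le2K$, both have been present from the start.

Otherwise, if $\alpha$ is absent at the start of period $t-2K$, it is flagged in every period until it is reloaded. It is therefore present from period $t-K$ onward. From then on, the flag of $v$ is raised exactly when $v$ is absent. So an absent $v$ is reloaded by the end of period $t-1$.

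In either case $v$ is present throughout period $t$, its flag is not raised, and it is not reloaded. Hence $(v,t)$ is inactive. ∎

In particular, the last closing period has no active cell. Every loss is followed by a reload, and the last period reports the syndrome of $E_A$. Thus $E_AE_B$ commutes with $\mathscr S$ for any two explanations of the same record.

The next lemma connects explanations with the physical process. It adapts the Pauli-envelope argument of Ref. [3].

**Lemma 2 (Pauli Expansion).** *Fix the actual events and a record $y$ of nonzero probability. On the code space, every Kraus operator associated with $y$ is a linear combination of operators $E_A$, where $A$ explains $y$ using the actual losses and fault locations.*

*Proof.* Condition 1 holds by Theorem 1. Since $y$ is fixed, so are the reloads. Replace each absent qubit by a dummy qubit, treated as follows.

- Reset a dummy data qubit, before each controlled-$P_{iq}$ gate, to the $+1$ eigenstate of $P_{iq}$.
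- Reset a dummy auxiliary qubit to $|0\rangle$ at the loss and after each later preparation. Reset it to $|+\rangle$ before each measurement.

All skipped operations can now be restored without affecting the real qubits or the outcomes. A reload is one more reset. The process is thus the reference circuit with faults and resets.

Expand the Kraus operators of the resets in Paulis. On an auxiliary qubit, a $Z$ only flips the outcome, and an $X$ has no effect directly after preparation or directly before measurement. Every term therefore obeys condition 2.

On the code space, each term has deterministic outcomes. It contributes a multiple of $E_A$ if these equal $y$, and contributes zero otherwise. ∎

It follows that the correction succeeds if $E_AE_B\in\mathscr S$ for all these $A$. Each corrected Kraus operator is then proportional to the identity on the code space.

## VI. Comparing Two Explanations

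Let $A$ and $B$ explain the same record. Measure distances between qubits in the Tanner graph, which joins $\alpha_i$ to the qubits of $Q_i$.

Take the events of $A$ and $B$ together. *Link* two events if they involve qubits at distance at most $8$ and their periods differ by at most $2K+1$. A *cluster* is a connected component under these links.

Consider two cells, each active in $A$ or $B$, at distance at most $4$ and in equal or adjacent periods. Since $\mathcal N(v)$ lies within distance $2$ of $v$, all events near these cells are linked. By Lemma 1, each active cell therefore belongs to a unique cluster, and two such neighbouring cells belong to the same one.

In particular, a loss, the resulting absence and the reload that ends it lie in one cluster. Any event that disturbs one of the $K$ probes preceding a reload is near that reload's cell, so it lies in the same cluster as the reload.

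For a cluster $C$, let $|A_C|$ and $|B_C|$ be the weights of the events of $A$ and $B$ in $C$. Let $E_C$ be the data error left by the insertions of both explanations in the cells of $C$. Then $E_AE_B=\prod_CE_C$.

**Lemma 3 (Exchange of Clusters).** *Each $E_C$ commutes with $\mathscr S$. If $B$ has minimum weight, then $|B_C|\le|A_C|$.*

*Proof.* Let $B'$ agree with $A$ on the cells of $C$ and with $B$ elsewhere. Each absence lies within one cluster, so the absences of $B'$ are well defined and condition 2 holds.

A detector of check $i$ depends only on insertions within distance $2$ of $\alpha_i$ in two consecutive periods. Indeed, earlier insertions flip both of its syndrome bits equally, and more distant ones never reach $Q_i$. Condition 1 for a probe on check $i$ likewise depends only on such cells.

The active cells among these belong to a single cluster. So $B'$ agrees on all of them with $A$, or on all of them with $B$. Hence $B'$ satisfies conditions 1 and 3 and is an explanation.

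Therefore $E_C=E_{B'}E_B$ commutes with $\mathscr S$. Minimality gives $|B|\le|B'|=|B|-|B_C|+|A_C|$. ∎

We now bound $\|E_C\|$. If $A$ and $B$ agree that a qubit was lost, they pay for one elementary error with two losses. This is the usual advantage of erasures. The difficulty lies in reloads on which they disagree, because a single fault can both raise a false flag and contribute to a logical error.

Define

$$\gamma=\begin{cases}1,&K\ge 2w\delta^2,\\[2pt] 1+2\delta/K,&1\le K<2w\delta^2.\end{cases}$$

**Lemma 4 (Weight of a Cluster).** *For every cluster $C$,*

$$\|E_C\|\le\frac{\gamma}{2}\big(|A_C|+|B_C|\big).$$

*Proof.* All events and reloads below are those of $C$. Events of $A$ and of $B$ are counted separately. Let $N_\ell$ and $N_f$ be the total numbers of losses and faults, and put

$$W=\tfrac12\big(|A_C|+|B_C|\big)=\tfrac12N_\ell+N_f .$$

Write $E_C$ as a product with one factor for each fault and one for each reload. The factor of a reload collects the insertions at that reload and in the absences it ends, in both explanations. For a data qubit this is a single-qubit Pauli. For an auxiliary qubit it is a product of at most two hooks of its check. Every factor is therefore elementary, modulo $\mathscr S$.

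Call a reload *confirmed* if it ends an absence in both $A$ and $B$. A confirmed reload accounts for two losses, and different reloads account for different losses.

If a reload of $v$ is unconfirmed, then in one explanation $v$ has been present since its previous reload, or since the start. By condition 1, each of the $K$ raised flags came from a disturbed probe in that explanation. These probes lie in different periods, so they are disturbed by $K$ distinct events.

*Any $K$.* Different reloads use different probes, and one event disturbs at most $\delta$ probes. There are thus at most $\delta(N_\ell+N_f)/K\le2\delta W/K$ unconfirmed reloads. Consequently

$$\|E_C\|\le N_f+\tfrac12N_\ell+2\delta W/K=(1+2\delta/K)W .$$

*The case $K\ge2w\delta^2$.* Here we use that events concentrated around one check produce only a bounded number of independent errors. Let

$$J=\{\iota(v): v\text{ has an unconfirmed reload}\},\qquad U=\bigcup_{i\in J}Q_i .$$

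Call an event *spent* if it disturbs a probe carried by a check of $J$. Each check of $J$ has at least $K$ such events, and each event serves at most $\delta$ checks. There are therefore at least $K|J|/\delta\ge2w\delta|J|$ spent events. They contribute at least $w\delta|J|$ to $W$.

For each $i\in J$, each $q\in Q_i$, and each check $j$ that contains $q$ and lies in the layer of $i$, take the group $\mathcal E_{jq}$. This gives at most $w\delta|J|$ groups. Let $\mathcal G$ be the group that they generate together with $\mathscr S$. Since Paulis commute up to phase, every $E\in\mathcal G$ satisfies $\|E\|\le w\delta|J|$.

The group $\mathcal G$ contains the following factors of $E_C$.

- **Every spent fault.** For some $i\in J$, it acts on $\alpha_i$ alone, on one qubit $q\in Q_i$, or on a gate between such a $q$ and a check of the layer of $i$.
- **Every reload of a data qubit in $U$.**
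- **Every reload of an auxiliary qubit $\alpha_i$ with $i\in J$.**

The spent events thus pay for all of these factors together.

Each remaining fault is unspent and contributes $1$ to $W$. Each remaining reload concerns a data qubit outside $U$ or an auxiliary qubit of a check outside $J$. Such a reload is confirmed, by the definition of $J$. Its two losses are unspent, because that qubit takes part in no probe of $J$. They too contribute $1$ to $W$.

No event has been used twice, so $\|E_C\|\le W$. ∎

Combining Lemmas 2–4 gives the statement on which both theorems below rest.

**Corollary 2.** *If the correction fails, then there are an explanation $A$ using the actual events and a cluster $C$ such that*

$$|A_C|\ge d_c/\gamma\qquad\text{and}\qquad|B_C|\le|A_C| .$$

*Proof.* By Lemma 2, $E_AE_B\notin\mathscr S$ for some such $A$. By Lemma 3, some $E_C$ is then a nontrivial logical operator, and $|B_C|\le|A_C|$. Lemma 4 gives $d_c\le\|E_C\|\le\gamma|A_C|$. ∎

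## VII. Evaluation of the Protocol

### A. Correctable Errors

**Theorem 2 (Correction at the Erasure Distance).** *Let $K\ge2w\delta^2$. For any stabilizer code and any $T$, suppose that $\ell$ losses and $f$ faults occur, with*

$$\ell+2f<d_c .$$

*Then the protocol ends with every qubit present and restores the encoded state with certainty. For smaller $K$, the same holds when $\ell+2f<d_c/\gamma$.*

*Proof.* Every qubit is present at the end by Lemma 1. Since $|A_C|\le\ell+2f$ for every cluster, Corollary 2 excludes failure. ∎

For rotated surface codes and hypergraph product codes, the condition reads $\ell+2f<d$. It cannot be improved even if every loss is reported immediately.

When only data qubits are lost, as in Ref. [2], an ordinary erasure-aware decoder achieves the same guarantee.

**Corollary 3.** *Let $K\ge2w\delta^2$, and suppose only data qubits are lost. Let $R$ be the set of data qubits ever reloaded. Decode by reproducing $y$ with the fewest faults, allowing Paulis on $R$ at no cost and no insertion in the last period. This decoder succeeds whenever $\ell+2f<d_c$.*

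*Proof.* Every pattern in Lemma 2 is admissible, so the decoder uses at most $f$ faults. The residual error commutes with $\mathscr S$. It is a product of the actual faults' errors, the decoder's faults' errors, and one Pauli on each qubit of $R$.

Let $J=\{\iota(q):q\in R\text{ was never lost}\}$. Define $U$, $\mathcal G$ and the spent events as in Lemma 4, using only the actual events. The group $\mathcal G$ absorbs the spent faults and the Paulis on $R\cap U$. Its cost $w\delta|J|$ is at most the number of spent events. Each qubit of $R\setminus U$ has an unspent loss. The residual therefore has $\|E\|\le(\ell+f)+f<d_c$. ∎

For the surface code this argument applies separately to the $X$ and $Z$ parts. Each part is a matching problem with zero-weight edges [19,20], solvable in polynomial time.

### B. Logical Error Rate

Consider a code family in which $w$, $\delta$, $K$, $\chi$, the number of layers and the depth of a pass are bounded. This can be arranged for every LDPC family.

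A *slot* is a possible loss or fault at one circuit location. We include a reload-or-idle location for every qubit in every period. There are $N=O((n+m)T)$ slots, and each is linked to at most a constant number $D\ge1$ of others.

Assume that the noise is local stochastic: any prescribed $a$ loss slots and $b$ fault slots are all hit with probability at most $p_{\rm loss}^ap_{\rm Pauli}^b$. A loss that hits an absent qubit is ignored.

**Theorem 3 (Threshold).** *Let $\lambda=2eD$ and $g=\lceil d_c/\gamma\rceil$. If $\eta=\max(p_{\rm loss},\sqrt{p_{\rm Pauli}})\le1/(4\lambda^2)$, then the decoder of Problem 1 satisfies*

$$P_{\rm fail}\le3N\lambda^{2g}\Big(p_{\rm loss}^{\,g}+p_{\rm Pauli}^{\,g/2}\Big).$$

*Moreover, a given qubit is reloaded in a given period with probability at most $(D+1)\max(p_{\rm loss},p_{\rm Pauli})$.*

*Proof.* On failure, take the cluster of Corollary 2. Its events occupy a connected set of $s\le|A_C|+|B_C|\le2|A_C|$ slots. Those belonging to $A$ were actually hit, and they have weight at least $\max(g,s/2)$.

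In a graph of maximum degree $D$, at most $(eD)^s$ connected sets of size $s$ contain a given vertex [21]. Each such set has $2^s$ subsets. A subset of weight $u$ is entirely hit with probability at most $\eta^u$. Therefore

$$P_{\rm fail}\le N\sum_{s\le2g}\lambda^s\eta^g+N\sum_{s>2g}(\lambda\sqrt\eta)^s\le3N(\lambda^2\eta)^g ,$$

where we used $\lambda\ge2$ and $\lambda\sqrt\eta\le1/2$. The first claim follows from $\eta^g\le p_{\rm loss}^g+p_{\rm Pauli}^{g/2}$.

A reload makes its cell active, so by Lemma 1 it requires a hit in a slot near that cell. These slots are pairwise linked, so there are at most $D+1$ of them. ∎

Thus every $K\ge1$ gives a threshold. If $K\ge2w\delta^2$, $d_c=d$, and $N$ is polynomial in $d$, the loss distance is exactly $d$.

### C. Costs and Limitations

**Depth.** The $X$ and $Z$ checks are measured separately. For the surface code this takes eight layers of two-qubit gates per round, whereas the interleaved circuit takes four. Any fixed number of interleaved rounds, with the same gate order within each check, may be added to a period. Events in them disturb no probe and propagate as in Sec. III, so the theorems still hold. The relative depth overhead can therefore be made arbitrarily small, at the price of later reloads.

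**Delay.** The constants are not optimized. For the surface code, a period has ten rounds and $\gamma=1$ is proved for $K\ge32$, so a vacancy persists for about 320 rounds. This delay is independent of $d$, but it makes the proved threshold very small. We report no simulations and claim no advantage at present hardware error rates.

**Decoding.** Algorithm 1 takes constant time per qubit and period. Problem 1 is a combinatorial optimization, as is the optimal-distance decoder of Ref. [3], and we give no efficient algorithm for it. The efficient decoder of Corollary 3 has the distance guarantee, but Theorem 3 does not cover it.

**Scope.** The theorems concern a memory with event-free closing periods. Proposition 2 grants the unmodified circuit any fixed number of such rounds. We do not analyze logical gates or the final destructive readout, where a last-moment loss would need its own check.

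## VIII. Conclusion

Random syndrome outcomes reveal a loss only with some probability. Repeating commuting checks around a Pauli pulse turns the same measurements into deterministic loss flags. A counter on each qubit then decides when to reload, and mistaken reloads cost no distance once the counter limit exceeds a constant. This gives the optimal condition $\ell+2f<d$ and a threshold with loss distance $d$ for rotated surface codes and hypergraph product codes. The protocol uses no LDU, no three-outcome readout and no scheduled replacement.

Three questions remain. The first is how small $K$ can be, since a rule that consults all checks around a qubit may need far fewer repetitions. The second is whether an efficient decoder can attain the exponents of Theorem 3. The third is how the protocol compares numerically with Mid-SWAP when replacing qubits is expensive.

## Appendix A: Circuit Distance of Surface and Hypergraph Product Codes

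**Proposition 3.** *We have $d_c=d$ for hypergraph product codes with any gate order. The same holds for the rotated surface code if $X$ faces use the order NW, NE, SW, SE and $Z$ faces use NW, SW, NE, SE. Here the weight-two $X$ checks lie on the top and bottom boundaries.*

*Proof.* A nontrivial logical operator of a CSS code has a nontrivial $X$ part or $Z$ part. By symmetry, it suffices to show that a nontrivial $X$-type logical operator $x$ is not a product of the $X$ parts of fewer than $d$ elementary errors. Each such part is a single-qubit $X$ or a consecutive run in the gate order of one $X$ check.

*Rotated surface code.* Modulo stabilizers, each factor is a single qubit, a horizontal pair, or a diagonal pair in an $X$ face. Every row of qubits supports a logical $Z$, so $x$ has odd weight in each of the $d$ rows.

Join two adjacent rows if a diagonal factor meets both. This splits the rows into intervals, and every factor lies within one interval. Suppose there are fewer than $d$ factors. Then some interval of $h$ rows contains at most $h-1$ factors. Since its rows are joined, it contains exactly one diagonal pair for each two adjacent rows, and nothing else.

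- If $h=1$, the row has weight zero.
- If $h\ge3$, an interior row has even weight.
- If $h=2$, the restriction of $x$ to these rows is a single diagonal pair. The $Z$ check containing the two left qubits of that face lies within these rows and anticommutes with the pair.

Each case is a contradiction.

*Hypergraph product codes.* Distance preservation for these codes is due to Manes and Claes [22]. We include the argument to cover our elementary errors.

Write $X$-type operators as pairs $(M,M')$ of binary matrices. For the product of $H_1$ and $H_2$ [23], such a pair commutes with the $Z$ checks exactly when $MH_2^{\mathsf T}=H_1^{\mathsf T}M'$. Each $X$ check, and hence each factor, meets at most one column of $M$ and one row of $M'$.

The logical $Z$ operators are generated by the pairs $(uv^{\mathsf T},0)$ with $H_1u=0$ and the pairs $(0,uv^{\mathsf T})$ with $H_2^{\mathsf T}v=0$. So $x=(M,M')$ satisfies either $u^{\mathsf T}M\ne0$ for some $u\in\ker H_1$, or $M'v\ne0$ for some $v\in\ker H_2^{\mathsf T}$.

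In the first case, put $c=M^{\mathsf T}u$. Then $H_2c=M'^{\mathsf T}H_1u=0$. Choose $a$ with $u_a=1$. The pair $(e_ac^{\mathsf T},0)$ commutes with the $Z$ checks, and it is nontrivial because $u^{\mathsf T}e_ac^{\mathsf T}\neq0$. Hence $|c|\ge d$. So $M$ has at least $d$ nonzero columns, and at least $d$ factors are needed.

In the second case, $c=M'v$ satisfies $H_1^{\mathsf T}c=0$. The same argument with $(0,ce_b^{\mathsf T})$, where $v_b=1$, shows that $M'$ has at least $d$ nonzero rows. ∎

## Appendix B: Proof of Proposition 2

Split a minimum-weight logical operator as $O_1O_2$, with disjoint supports $L_1$ and $L_2$ of size at most $\lceil d/2\rceil<d$. Suppose that $L_j$ is lost before the first round.

The remaining circuit consists of CX gates, preparations of $|0\rangle$ and $|+\rangle$, and measurements in the corresponding bases. Its Kraus operator for the all-zero record has nonnegative entries in the computational basis, and a positive entry from $|0\cdots0\rangle$ to itself. The logical zero state has nonnegative amplitudes and a positive amplitude on $|0\cdots0\rangle$. The all-zero record therefore has positive probability for this state, and the controller reloads nothing.

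By the dummy-qubit argument of Lemma 2, the Kraus operators for this record, including the final refill, act on the code space as linear combinations of Paulis on $L_j$. Since $|L_j|<d$, the Knill–Laflamme conditions [24] make the probability of the record the same for every code state $|\psi\rangle$.

The refilled state is invariant under a uniformly random Pauli on $L_j$. The final measurement therefore returns the syndrome of $O_j$ with positive probability. Paulis on $L_j$ with the same syndrome differ by a stabilizer, so the resulting state is $O_j|\psi\rangle$.

The operators $O_1$ and $O_2$ have the same syndrome. The two cases thus produce identical classical data, while their states differ by a nontrivial logical operator. No recovery corrects both for every $|\psi\rangle$. ∎
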